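\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{open}{Open Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Stop}{Stop}

\title{Testing separate convexity over hypergrids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function $f\colon[n]^d\to\R$ is separately convex if it is convex on every axis-parallel line. For fixed $d\ge2$, the query complexity of testing this property was only known to lie between $\Omega(\log n)$ and $O(n^{d-1})$. We prove the first polynomial lower bounds.
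\begin{enumerate}
\item For every fixed $d\ge10$ and a small enough constant $\eps$, every $\eps$-tester makes $\Omega(n^{d-9})$ queries, even if it is adaptive and has two-sided error. Hence the query complexity is $n^{d-\Theta(1)}$.
\item The dimension reduction theorem for first-derivative properties has no analogue for second derivatives. A function can be at constant distance from separate convexity while only an $O(n^{10-d})$ fraction of its axis-parallel lines are non-convex.
\item In low dimensions, non-adaptive testers need $\Omega(\sqrt n)$ queries for $d\ge3$, and adaptive testers need $\Omega(\sqrt n/\log n)$ queries for $d\ge5$.
\end{enumerate}
\end{abstract}

\section{Introduction}

Write $[n]=\{0,1,\dots,n-1\}$, and let $\be_1,\dots,\be_d$ be the unit vectors. A function $f\colon[n]^d\to\R$ is \emph{separately convex} if
\[
f(x-\be_i)-2f(x)+f(x+\be_i)\ge0
\]
whenever the three points belong to the grid. For $d=1$ this is ordinary convexity. For $d\ge2$ it is a weaker condition, which has been studied in its own right in game theory and in the calculus of variations~\cite{AH86,Mat01}.

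We study this condition in the model of property testing~\cite{RS96,GGR98}. A function is \emph{$\eps$-far} from separately convex if it cannot be made separately convex by changing fewer than $\eps n^d$ of its values. An \emph{$\eps$-tester} is a randomized algorithm with query access to $f$ that accepts separately convex functions and rejects $\eps$-far functions, each with probability at least $2/3$. It is \emph{non-adaptive} if its queries do not depend on earlier answers, and it has \emph{one-sided error} if it never rejects a separately convex function.

The question is how the number of queries grows with $n$ when $d$ and $\eps$ are fixed. The known bounds are exponentially far apart in every dimension $d\ge2$. We determine the exponent of $n$ up to an additive constant that does not depend on $d$. Constants in asymptotic notation may depend on $d$.

\subsection{Testing separate convexity in high dimensions}

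On the line, convexity can be tested with $O(\log n)$ queries, by a result of Parnas, Ron, and Rubinfeld~\cite{PRR03}. Belovs, Blais, and Bommireddi~\cite{BBB20} showed that $\Omega(\log n)$ queries are needed even by adaptive testers, and this bound carries over to separate convexity in every dimension. Blais, Raskhodnikova, and Yaroslavtsev~\cite{BRY14} studied separate convexity on $[n]^d$ and proved that non-adaptive testers need $\Omega(d\log n)$ queries.

The best known upper bound for $d\ge2$ is $O(n^{d-1})$. It comes from Ben-Eliezer's tester~\cite{Ben19}, which works for every property defined by local constraints. His matching lower bound concerns a property built for that purpose, and applies to non-adaptive testers with one-sided error.

There was good reason to hope for a much better tester. Separate convexity bounds the second derivative along each axis. The properties that bound the \emph{first} derivative along each axis, such as monotonicity and the Lipschitz property, are all testable with $O(d\log n)$ queries~\cite{CDJS15}. Our main result shows that, for separate convexity, the generic tester is close to optimal.

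\begin{thm}\label{thm:main}
For every $d\ge10$ there is $\eps_d>0$ such that every $\eps_d$-tester for separate convexity of functions $f\colon[n]^d\to\R$ makes $\Omega(n^{d-9})$ queries. This holds for adaptive testers with two-sided error.
\end{thm}

The testers for first-derivative properties rest on a dimension reduction theorem of Chakrabarty, Dixit, Jha, and Seshadhri~\cite{CDJS15}: if $f$ is $\eps$-far from such a property, then its restriction to a random axis-parallel line has expected distance at least $\eps/(4d)$. Theorem~\ref{thm:main} rules out any such theorem for second derivatives.

\begin{cor}
For every $d\ge10$ and all large $n$, there is a function on $[n]^d$ that is $\eps_d$-far from separately convex and is convex on all but an $O(n^{10-d})$ fraction of the axis-parallel lines.
\end{cor}

Indeed, if every $\eps_d$-far function is non-convex on at least a $\gamma$ fraction of the lines, then reading $O(1/\gamma)$ random lines is a tester with $O(n/\gamma)$ queries.

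Strong lower bounds are known for two related properties, but they do not transfer to ours. For convexity in the usual sense, non-adaptive testers need $\Omega((n/d)^{d/2})$ queries~\cite{BBB20}. The functions in that proof violate convexity along a hidden lattice direction, and they are separately convex unless that direction is an axis. For submodularity on $\{0,1\}^d$, Palit and Yoshida~\cite{PY26} recently proved a $2^{\Omega(\sqrt d)}$ adaptive lower bound. On that domain, separate convexity is vacuous.

\subsection{Testing separate convexity in low dimensions}

Theorem~\ref{thm:main} says nothing for $d\le9$. A simpler construction gives polynomial lower bounds in much smaller dimensions.

\begin{thm}\label{thm:low}
There is an absolute constant $\eps>0$ such that the following bounds hold for $\eps$-testing separate convexity of functions $f\colon[n]^d\to\R$ with two-sided error.
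\begin{enumerate}
\item[(a)] If $d\ge3$, every non-adaptive tester makes $\Omega(\sqrt n)$ queries.
\item[(b)] If $d\ge5$, every tester makes $\Omega(\sqrt n/\log n)$ queries.
\end{enumerate}
\end{thm}

\subsection{Discussion and open problems}

Our results leave the smallest dimensions unresolved.

\begin{open}
Is separate convexity on $[n]^2$ testable with $\mathrm{polylog}(n)$ queries? Do adaptive testers with that many queries exist on $[n]^3$ or $[n]^4$?
\end{open}

They also do not give the exact exponent. Of the nine dimensions lost in Theorem~\ref{thm:main}, five hold a wiring diagram, three hold a clock and two scratch registers, and one is spent on replication.

\begin{open}
Does testing separate convexity need $n^{d-1-o(1)}$ queries for large $d$? Does Theorem~\ref{thm:main} hold with a proximity parameter independent of $d$?
\end{open}

\subsection{Organization}

Section~\ref{sec:basic} collects elementary facts, including a short proof of the $O(n^{d-1})$ upper bound. Theorem~\ref{thm:low} is proved in Section~\ref{sec:low} and Theorem~\ref{thm:main} in Section~\ref{sec:high}. These two sections can be read independently.

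\section{Basic facts about separate convexity}\label{sec:basic}

Throughout, $n$ is sufficiently large. A \emph{box} is a product of integer intervals. We freely identify $[n]$ with the interval $I$ below, and we write $J$ for its middle half:
\[
I=\{-\lfloor n/2\rfloor,\dots,\lceil n/2\rceil-1\},\qquad J=\{a\in\Z:|a|\le n/4\}.
\]
A \emph{triple} consists of three consecutive points on an axis-parallel line, and the \emph{slack} of a function on it is the second difference. A perturbation of absolute value at most $\eta$ changes each slack by at most $4\eta$. A function is \emph{multilinear} if it is affine in each coordinate; all its slacks are zero.

Adding a coordinate on which a function does not depend preserves both separate convexity and the distance to it. So lower bounds pass from dimension $d$ to dimension $d+1$.

Our distance bounds come from the rigidity of multilinear functions.

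\begin{lem}\label{lem:rigid}
Let $h\colon I^k\to\R$ be separately convex and let $\phi$ be multilinear. If they differ at fewer than $10^{-k}n^k$ points, then $h=\phi$ on $J^k$.
\end{lem}

\begin{proof}
Subtracting $\phi$, we may assume that $\phi=0$. The two parts of $I$ on either side of $J$ have at least $n/5$ elements each. Choose $a_1,\dots,a_k$ uniformly from the left part and $b_1,\dots,b_k$ from the right part. At each of the $2^k$ points of $\prod_i\{a_i,b_i\}$, the function $h$ is non-zero with probability less than $2^{-k}$. So for some choice it vanishes at all of them. Convexity in one coordinate after another gives $h\le0$ on $J^k$.

The interior of $J^k$ has more than $10^{-k}n^k$ points, so $h$ vanishes at one of them. A non-positive convex function on an interval that vanishes at an interior point is identically zero. Applying this along each axis in turn gives $h=0$ on $J^k$.
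\end{proof}

The next lemma lets us use boxes in which some sides have constant length.

\begin{lem}\label{lem:tile}
Let $X$ be a box, let $3\le b\le n$, and let $f_0\colon[b]^c\times X\to[-\Lambda,\Lambda]$. Define $f\colon[n]^c\times X\to\R$ by
\[
f(z,x)=f_0(z\bmod b,\,x)+4\Lambda\sum_{i=1}^c\psi(z_i),\qquad
\psi(a)=\sum_{j\ge1}\big((a-jb+1)_++(a-jb)_+\big).
\]
If $f_0$ is separately convex, so is $f$. If $f_0$ is $2^c\eps$-far from separately convex, then $f$ is $\eps$-far.
\end{lem}

\begin{proof}
The function $\psi$ is affine on each block $\{jb,\dots,jb+b-1\}$, and it has slack $1$ on each triple that meets two blocks. This gives the first statement. For the second, the complete copies of $[b]^c\times X$ cover at least a $2^{-c}$ fraction of the domain, and on each of them $f$ equals $f_0$ plus an affine function.
\end{proof}

The following bound is due to Ben-Eliezer~\cite{Ben19}. We include a direct proof for real-valued functions, because it shows what a hard instance has to overcome.

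\begin{prop}\label{prop:upper}
For $d\ge2$, separate convexity on $[n]^d$ has a non-adaptive $\eps$-tester with one-sided error that makes $O(dn^{d-1}/\eps)$ queries.
\end{prop}

\begin{proof}
Let $S_i$ be the set of values $a$ for which $f$ is separately convex on the hyperplane $x_i=a$. We claim that the distance of $f$ to separate convexity is at most $\sum_i(1-|S_i|/n)$. It then suffices to read $O(d/\eps)$ random hyperplanes.

We may assume that all $S_i$ are non-empty. Each axis-parallel line that meets $\prod_iS_i$ lies in one of the good hyperplanes, so $f$ is convex along it. Extend the restriction of $f$ to $\prod_iS_i$ one coordinate at a time. Fill the gaps of $S_i$ by linear interpolation. Outside the range of $S_i$, copy the nearest slice and add a large multiple of the distance to it. Both steps preserve convexity along all axes, which proves the claim.
\end{proof}

\section{Lower bounds for testing separate convexity in low dimensions}\label{sec:low}

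This section proves Theorem~\ref{thm:low}. For each part we give two distributions. The positive one is supported on separately convex functions, and the negative one gives an $\Omega(1)$-far function with probability $1-o(1)$. By Yao's principle, it suffices to show that the answers seen by a deterministic algorithm in the two cases are within total variation distance $1/10$.

\subsection{Functions with three layers}

\begin{lem}\label{lem:three}
Fix $k$. Let $A,B\colon I^k\times I^k\to\R$ be separately convex, with $A(u,v)$ multilinear in $v$ and $B(u,v)$ multilinear in $u$. Let $f_0$ be the function on $[3]\times I^k\times I^k$ whose three layers are $A$, $0$, and $B$.
\begin{enumerate}
\item[(a)] If $A+B\ge0$, then $f_0$ is separately convex.
\item[(b)] If $A+B<0$ at $\Omega(n^k)$ pairs $(u,v)\in J^k\times J^k$, no two of which share $u$ or $v$, then $f_0$ is $\Omega(1)$-far from separately convex.
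\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate. For (b), let $h$ be separately convex. By Lemma~\ref{lem:rigid}, either $h$ differs from $f_0$ on a constant fraction of the middle layer, and we are done, or $h(1,\cdot)$ vanishes on $J^{2k}$. In the latter case, each of the given pairs satisfies $h(0,u,v)\ne A(u,v)$ or $h(2,u,v)\ne B(u,v)$. By Lemma~\ref{lem:rigid} again, $h$ and $f_0$ then differ at $10^{-k}n^k$ or more points of the fibre $\{0\}\times\{u\}\times I^k$ or of the fibre $\{2\}\times I^k\times\{v\}$. These fibres are disjoint for different pairs.
\end{proof}

Lemma~\ref{lem:tile}, with $\Lambda$ depending only on $n$, turns $f_0$ into a function on $[n]^{2k+1}$. A query to that function reveals at most one value of $A$ or $B$.

\subsection{Non-adaptive lower bound for \texorpdfstring{$[n]^3$}{[n]3}}

Here we adapt the hidden-direction argument of~\cite{BBB20} to a hidden shift. Let $m=\lfloor n/8\rfloor$. Choose $c\in[m]$ and $\sigma\colon\Z\to\{\pm\frac12\}$ uniformly at random, and set
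\[
A(u,v)=(u+c)^2-2v(u+c)+\sigma(u+c),\qquad B(u,v)=v^2\mp\sigma(v).
\]
The upper sign defines the positive distribution and the lower sign the negative one. Both $A$ and $B$ satisfy the hypotheses of Lemma~\ref{lem:three} with $k=1$, and
\[
A(u,v)+B(u,v)=(v-u-c)^2+\sigma(u+c)\mp\sigma(v).
\]
With the upper sign this is non-negative. With the lower sign it is negative at $(u,u+c)$ whenever $\sigma(u+c)<0$. With probability $1-o(1)$, this happens for at least $m/3$ values $u\in[m]$.

Fix $q$ queries. Let $U$ be the set of first arguments of the queries to $A$, and $V$ the set of second arguments of the queries to $B$. Given any $c\notin V-U$, the answers have the same distribution in both cases. Since $\Pr[c\in V-U]\le q^2/m$, this proves Theorem~\ref{thm:low}(a).

\subsection{Adaptive lower bound for \texorpdfstring{$[n]^5$}{[n]5}}

An adaptive algorithm can simply learn the shift. We therefore match $u$ with $v$ through labels that are half determined by the position and half random. Palit and Yoshida~\cite{PY26} use addresses of this kind for submodularity.

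Let $m$ be the largest odd integer with $m^2\le n/4$. Cut $[m^2]$ into $m$ blocks of length $m$, with centres $\mu_0,\dots,\mu_{m-1}$. For an integer $a$, put $\chi(a)=a^2-\min_j(a-\mu_j)^2$ and
\[
P(a,i)=\chi(a)+\mu_i^2-2a\mu_i=(a-\mu_i)^2-\min_j(a-\mu_j)^2 .
\]
This is a non-negative integer. For $a\in[m^2]$ it vanishes exactly when $a$ lies in block $i$.

For $u\in I^2$ write $\bar u=u_1+u_2$. Call $u$ \emph{active} if $u_1,\bar u\in[m^2]$; active points lie in $J^2$. The \emph{class} of an active point is the pair $(\bar u,i)$, where $i$ is the block of $u_1$. Each class has $m$ points. On each class, let $\phi$ and $\phi'$ be independent random bijections to $[m]$.

As a first argument, a point $u$ of class $(c,i)$ has the \emph{label} $(c,i,\phi(u))$. As a second argument, a point $v$ of class $(c,j)$ has the label $(c,\phi'(v),j)$. Each of the $m^4$ labels thus belongs to exactly one $u$ and one $v$. Give each label an independent uniform value $\sigma\in\{\pm\frac12\}$, and put $\tau(u)=\sigma$ and $\tau'(v)=\mp\sigma$ for its two points. On inactive points, let $\phi=\phi'=0$ and $\tau=\tau'=1$. Define
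\begin{align*}
A(u,v)&=M(\bar u^2-2\bar u\bar v)+\chi(u_1)+\mu_{\phi(u)}^2-2v_1\mu_{\phi(u)}+\tau(u),\\
B(u,v)&=M\bar v^2+\chi(v_1)+\mu_{\phi'(v)}^2-2u_1\mu_{\phi'(v)}+\tau'(v).
\end{align*}
For a large enough integer $M=M(n)$, these satisfy the hypotheses of Lemma~\ref{lem:three} with $k=2$. Moreover,
\[
A+B=M(\bar u-\bar v)^2+P(v_1,\phi(u))+P(u_1,\phi'(v))+\tau(u)+\tau'(v).
\]
This is non-negative unless $u$ and $v$ are active and have the same label. In that case it equals $0$ with the upper sign and $2\sigma$ with the lower sign. So the upper sign gives separately convex functions. The lower sign gives, with probability $1-o(1)$, at least $m^4/3=\Omega(n^2)$ disjoint negative pairs.

Consider an algorithm with $q\le m/(100\log_2m)$ queries. We let a query to $A$ reveal $\phi(u)$ and $\tau(u)$, and a query to $B$ reveal $\phi'(v)$ and $\tau'(v)$. A \emph{collision} occurs when a queried $u$ and a queried $v$ have the same label. Up to the first collision, the answers have the same distribution in both cases.

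Given the past, the value of $\phi$ or $\phi'$ at a new active point is uniform over at least $m/2$ possibilities. Let $L=\lceil2\log_2m\rceil$. A fixed value is revealed $L$ times by $\phi$ with probability at most $(2q/m)^L\le m^{-2}$, and the same holds for $\phi'$. As long as no value has been revealed $L$ times by either function, fewer than $L$ outcomes of a new query cause a collision. So a collision has probability at most $2/m+2qL/m<1/10$. Since $m=\Theta(\sqrt n)$, this proves Theorem~\ref{thm:low}(b).

\section{Lower bound for testing separate convexity in high dimensions}\label{sec:high}

This section proves Theorem~\ref{thm:main}. We fix
\[
D=d-8,\qquad K=D+3,\qquad m=\lfloor n/40\rfloor,\qquad \ell=4\lfloor m/(4K)\rfloor .
\]
A point of the grid is written $(z,x)$, where $z$ has five coordinates and $x\in I^K$. We write $x=(y,r,s,t)$ with $y\in I^D$.

\subsection{Overview of the proof}

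In Lemma~\ref{lem:three}, each violation can be repaired by changing one fibre. A far function therefore needs many violations, and these are not very hard to find. To approach $n^d$ queries we want few violations, each of which is expensive to repair.

We achieve this by making separate convexity perform a computation. Let $g$ be a fixed background function, and think of the inequality $h(x)\le g(x)$ as saying that $x$ is ``true''. Suppose that $g$ is affine on a line and $h$ is convex on it. If two points of the line are true, then so is every point between them. Thus the lines on which $g$ is affine act as inference rules. We give $g$ positive slack everywhere else, so that small perturbations cause no violations there. This use of a quadratic that is steep outside a few chosen directions comes from~\cite{BBB20}.

The computation is an erasure decoder. Alice and Bob encode their inputs to set disjointness with an error-correcting code, and write the codewords into the function. If the sets intersect, the decoder derives a contradiction, and it still does so after any small constant fraction of the function has been changed. The lower bound then follows by the method of Blais, Brody, and Matulef~\cite{BBM12}. Expander codes were used for testing lower bounds in~\cite{BHR05}, and Bhattacharyya and Yoshida~\cite{BY13} showed that assignments to Horn formulas are hard to test.

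The main obstacle is the one in Proposition~\ref{prop:upper}: overwriting a whole hyperplane costs only a $1/n$ fraction of the values. So the decoder cannot keep one of its rounds, or any other essential part, in a few hyperplanes. We use a constant number of rules that call each other cyclically, and we store the round number as a difference of two coordinates.

There are three steps. Section~\ref{sec:systems} embeds any fixed system of inequalities into five coordinates. Section~\ref{sec:programs} uses such systems to run programs, with faults confined to a few coordinate values and a few inputs. Section~\ref{sec:decoder} gives a program that tolerates these faults.

\subsection{Systems of inequalities}\label{sec:systems}

\begin{defn}
A function $\Gamma\colon I^K\to\R$ is \emph{tame} if $\Gamma=\Gamma^1+\dots+\Gamma^K$, where each $\Gamma^k$ is convex in $x_k$ and affine in every other coordinate.
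\end{defn}

Sums of tame functions are tame. Convex functions of a single coordinate are tame, and so are quadratic polynomials in which each $x_k^2$ has a non-negative coefficient.

\begin{prop}\label{prop:system}
Fix a finite directed multigraph with vertex set $V$. There are constants $\lambda_e\in(0,1]$, one for each edge $e$, and a constant $C$ with the following property. Given a tame function $\Gamma_e$ for each edge and a number $\Lambda$, we can assign to every family $(F_v\colon I^K\to[-\Lambda,\Lambda])_{v\in V}$ a function $f\colon[n]^5\times I^K\to\R$ so that the following hold.
\begin{enumerate}
\item[(a)] Each value $f(z,x)$ is determined by a single value $F_v(x)$, where $v$ depends only on $z$.
\item[(b)] If every $F_v$ is separately convex and $F_u\le\lambda_eF_v+\Gamma_e$ for every edge $e=(u,v)$, then $f$ is separately convex.
\item[(c)] If $f$ is not $\eps$-far from separately convex, then there are separately convex functions $H_v$, each differing from $F_v$ at no more than $C\eps n^K$ points, and a set $B_0\subseteq I$ of size at most $C\eps n$, such that
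\[
H_u\le\lambda_eH_v+\Gamma_e\quad\text{on }(J\setminus B_0)^K\quad\text{for every edge }e=(u,v).
\]
\end{enumerate}
\end{prop}

We prove this by drawing the graph in $\Z^5$. An \emph{arc} is an ordered pair $(z,z')$ of adjacent lattice points, and its \emph{whisker} is the point $2z-z'$. Given a set of arcs, we call their endpoints \emph{nodes}. The set is \emph{sparse} if it satisfies two conditions.
\begin{enumerate}
\item[(S1)] The whisker of an arc $(z,z')$ is not a node, and $z$ is the only node adjacent to it.
\item[(S2)] No two whiskers differ by $2\be_i$, for any $i$.
\end{enumerate}
By (S1), different arcs of a sparse set have different whiskers.

\begin{clm}\label{clm:G}
For a sparse set of arcs, there is $G\colon\Z^5\to\R$ with slack $0$ on the triple $(2z-z',z,z')$ of each arc $(z,z')$, and slack at least $\frac12$ on all other triples.
\end{clm}

\begin{proof}
Let $G(z)=\|z\|_2^2-\gamma(z)$, where $\gamma$ is $0$ on nodes, $2$ on whiskers, and $\frac12$ elsewhere. The quadratic has slack $2$ on every triple.

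If the middle point of a triple is a whisker, the slack of $G$ is at least $2+4-4$. If it is neither a node nor a whisker, then by (S2) the slack is at least $2+1-2-\frac12$. If it is a node and neither end is a whisker, the slack is at least $2-1$. In the remaining case, (S1) shows that the triple is that of an arc, and its slack is $2-2=0$.
\end{proof}

Next we describe a large supply of sparse sets. The \emph{helix}
\[
N=\{\zeta\in\Z^3:\zeta_1\ge\zeta_2\ge\zeta_3\ge\zeta_1-1\}
\]
is a two-way infinite path through the origin whose steps are $\be_1,\be_2,\be_3$ in cyclic order. Let $N'$ be its reflection in the third coordinate, and put
\[
\omega_{a,b}=10a\,(1,1,1)+10b\,(1,1,-1).
\]
We call the last two coordinates of a point of $\Z^5$ its \emph{level}. \emph{Row $b$} is the path $N+\omega_{0,b}$ at level $(0,0)$. \emph{Column $a$} is the path $N'+\omega_{a,0}$ at level $(1,1)$. Both pass through $\omega_{a,b}$, and consecutive points $\omega_{a,b}$ on a row or column are $30$ steps apart. A \emph{switch} at $\omega_{a,b}$ is the path of two arcs between the row and the column, in either direction, through level $(1,0)$.

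\begin{clm}\label{clm:sparse}
Any set of arcs made up of switches and of pieces of rows and columns is sparse, provided that each row and each column is used in only one direction.
\end{clm}

\begin{proof}
Let $\kappa(\zeta)=(\zeta_1-\zeta_2,\ \zeta_2-\zeta_3,\ \zeta_3-\zeta_1+1)$. Its entries sum to $1$, and $\zeta\in N$ exactly when $\kappa(\zeta)$ is a unit vector. The six unit steps of $\Z^3$ correspond bijectively to the six ways of moving one unit from one entry of $\kappa$ to another.

The whisker of an arc of $N$ has $\kappa=2\be_i-\be_{i\pm1}$. Here indices are modulo $3$, and the sign is given by the direction of the arc. This is not a unit vector, and exactly one move turns it into one. So (S1) holds within $N$. If two whiskers of the same direction differed by twice a unit vector, their values of $\kappa$ would be distinct but congruent modulo $2$. The formula rules this out, so (S2) holds within $N$.

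Passing from row $b$ to row $b+1$ shifts $\kappa$ by $(0,20,-20)$. So the nodes and whiskers of different rows are at distance more than $2$. By reflection, everything said so far applies to columns as well. In particular, no whisker of a row or column has its first three coordinates equal to some $\omega_{a,b}$.

It remains to consider switches and different levels. All nodes have level in $\{0,1\}^2$, and those at level $(1,0)$ lie over points $\omega_{a,b}$. So a whisker of a row or column is adjacent to no node on another level. A whisker of a switch lies over some $\omega_{a,b}$, and exactly one coordinate of its level is outside $\{0,1\}$, being $-1$ or $2$. It therefore has just one neighbour with level in $\{0,1\}^2$. This proves (S1).

For (S2), two whiskers of switches on the same level differ by a multiple of $10$ in every coordinate. Finally, suppose that two whiskers differ by $2$ in one level coordinate and agree elsewhere. That coordinate lies outside $\{0,1\}$ for exactly one of them. So one belongs to a switch and the other to a row or column, and they cannot lie over the same point.
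\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
Number the vertices $1,\dots,|V|$, and give the edges distinct numbers greater than $|V|+K$. Let $c^*$ be the largest number used. For a vertex $v$, take the piece of row $v$ directed from $\omega_{-c^*,v}$ to $\omega_{c^*,v}$. Its node at $\omega_{0,v}$ is the \emph{home} of $v$. For an edge $e=(u,v)$ with number $c$, take the path
\[
\omega_{c,u}\ \xrightarrow{\ \text{column }c\ }\ \omega_{c,c}\ \xrightarrow{\ \text{row }c\ }\ \omega_{-c,c}\ \xrightarrow{\ \text{column }-c\ }\ \omega_{-c,v},
\]
with a switch at each of these four points, so that it starts on row $u$ and ends on row $v$. These paths have disjoint interiors, which avoid the rows of the vertices. By Claim~\ref{clm:sparse}, the resulting set of arcs is sparse. Take $G$ from Claim~\ref{clm:G}, and translate everything so that all nodes and whiskers lie in a cube $[C_0]^5$, where $C_0$ is a constant.

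We assign a function $F^z\colon I^K\to\R$ to each $z\in[C_0]^5$. The node $k$ steps after the home of $v$ on its row gets $2^kF_v$, where $k$ may be negative. Let $z_0,\dots,z_L$ be the path of an edge $e=(u,v)$ with number $c$; note that $L>K$. For $k\le K$, the whisker of the arc $(z_{k-1},z_k)$ gets $2^{30c+k}\Gamma_e^k$. All other whiskers get $0$. The interior nodes of the path get their functions in the order $z_{L-1},\dots,z_1$, by requiring equality in
\begin{equation}\label{eq:arc}
F^z\le\tfrac12\big(F^{z'}+F^{2z-z'}\big)
\end{equation}
for the arc $(z,z')$ that leaves them. All remaining points get $0$.

Put $\lambda_e=2^{-60c-L}$. For the first arc of the path of $e$, inequality~\eqref{eq:arc} is equivalent to $F_u\le\lambda_eF_v+\Gamma_e$. For every other arc it holds with equality.

Let $\Lambda'$ be a bound on all $|F^z|$ that is valid for every family $(F_v)$. Define
\[
f_0(z,x)=8\Lambda'G(z)+F^z(x),
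\]
and obtain $f$ from $f_0$ by Lemma~\ref{lem:tile}, again with a bound that does not depend on the family. Part (a) is clear.

Under the hypothesis of (b), each $F^z$ is a non-negative combination of separately convex functions. So triples in the $x$-directions have non-negative slack. The triples of arcs have non-negative slack by~\eqref{eq:arc}. On all other triples in the $z$-directions, the slack is at least $8\Lambda'/2-4\Lambda'=0$. This proves (b).

For (c), Lemma~\ref{lem:tile} gives a separately convex $h$ that differs from $f_0$ at $O(\eps n^K)$ points. Put $H^z(x)=h(z,x)-8\Lambda'G(z)$, and let $H_v=H^z$ for the home $z$ of $v$. Since $G$ is affine on the triple of each arc, the functions $H^z$ satisfy~\eqref{eq:arc} for every arc.

For each whisker $w$, choose $k$ so that $F^w$ is multilinear on every slice $x_k=a$. Put $a$ into $B_0$ if $H^w$ and $F^w$ differ on at least a $10^{-(K-1)}$ fraction of that slice. Then $|B_0|=O(\eps n)$. By Lemma~\ref{lem:rigid}, $H^w=F^w$ on $(J\setminus B_0)^K$ for all whiskers $w$.

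Now chain~\eqref{eq:arc} along the walk that starts at the home of $u$, follows the path of $e$, and ends at the home of $v$. The walk has $60c+L$ arcs, and its whisker in position $30c+k$ receives the weight $2^{-30c-k}$. The result is $H_u\le\lambda_eH_v+\Gamma_e$ on $(J\setminus B_0)^K$.
\end{proof}

\subsection{Programs}\label{sec:programs}

We call $[m]^K$ the \emph{core} of $I^K$. A \emph{target} is a point $x=(y,r,s,t)\in I^K$ with
\[
y\in[\ell/2]^D\qquad\text{and}\qquad t=y_1+\dots+y_D+r+s.
\]

\begin{defn}
A \emph{program} consists of finitely many \emph{predicates} and \emph{rules}. Some predicates are \emph{input predicates}, and one other predicate $Z$ is the \emph{output}. A rule has the form
\[
A\Leftarrow P\wedge Q\quad[x_j\leftarrow\alpha(x)],
\]
where $A,P,Q$ are predicates and $A$ is not an input predicate. There are two kinds of rules.
\begin{itemize}
\item In an \emph{affine rule}, $\alpha$ is affine with integer coefficients, does not involve $x_j$, and satisfies $-m\le\alpha\le2m$ on the core. The rule applies at every point of the core.
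\item In a \emph{table rule}, $\alpha(x)=\pi(x_k)$ for an arbitrary $\pi\colon I\to[m]$. The rule applies at the points of the core with $x_k=x_l$. Here $j,k,l$ are distinct indices given with the rule.
\end{itemize}
\end{defn}

A \emph{fact} is an expression $A(x)$ with $x\in I^K$. If the rule above applies at $x$, it \emph{infers} $A(x)$ from the \emph{premises} $P(x')$ and $Q(x')$, where $x'$ is $x$ with $x_j$ replaced by $\alpha(x)$. When $P=Q$ we write the premise once. The program is \emph{acyclic} if repeatedly passing from a fact to one of its premises never returns to the same fact.

An \emph{input} gives each input predicate $A$ a set $Y_A\subseteq[m]^D$, and makes $A(y,r,s,t)$ true exactly when $y\in Y_A$. Any other fact is true if it can be derived from true input facts by inferences, and false otherwise.

Faults are described by sets $B\subseteq[m]$ and $E\subseteq[m]^D$. A point is \emph{clean} if it lies in $([m]\setminus B)^K$. A fact is \emph{$(B,E)$-derivable} if it has a derivation from true input facts with $y\notin E$ in which every fact is at a clean point.

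\begin{prop}\label{prop:program}
For every acyclic program, we can assign to each input a function $f\colon[n]^d\to\R$ so that the following hold.
\begin{enumerate}
\item[(a)] Each value of $f$ is determined by the truth values of at most two facts, which depend only on the queried point.
\item[(b)] If $Z$ is false at every target, then $f$ is separately convex.
\item[(c)] If $\eps\le1/C$ and $f$ is not $\eps$-far from separately convex, then there are sets $B$ and $E$, with $|B|\le C\eps m$ and $|E|\le C\eps m^D$, such that $Z$ is not $(B,E)$-derivable at any target.
\end{enumerate}
The constant $C$ depends only on $d$ and on the numbers of predicates and rules.
\end{prop}

The rest of this subsection proves the proposition by applying Proposition~\ref{prop:system}.

\medskip\noindent\textbf{The system.}
The graph has a vertex for each predicate, three \emph{line vertices} $L^-,L^0,L^+$ for each rule, and two more vertices $o$ and $*$. Each edge $e$ has a \emph{penalty} $p_e$, which is a function on $I^K$ with non-negative integer values.

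Consider a rule $A\Leftarrow P\wedge Q\ [x_j\leftarrow\alpha(x)]$. Let $p_0=\sum_{i\ne j}\dist(x_i,[m])$, and for a table rule add $M(x_k-x_l)^2$ to $p_0$, where $M$ is a large positive integer. Thus $p_0$ vanishes exactly on the lines in direction $j$ that contain a point where the rule applies. Put $T=4m$. The rule contributes six edges with penalty $p_0+(x_j-\alpha-iT)^2$, where $i$ is as follows.
\[
\begin{array}{c|cccccc}
\text{edge}&(L^-,o)&(L^-,P)&(L^+,Q)&(L^+,o)&(L^0,L^-)&(L^0,L^+)\\ \hline
i&-2&0&0&2&-1&1
\end{array}
\]
It also contributes the edge $(A,L^0)$, with penalty $p_0+\dist(x_j,[m])$. Finally, there is one edge $(*,Z)$, with penalty
\[
(t-r-s-y_1-\dots-y_D)^2+\sum_{i=1}^D\dist(y_i,[\ell/2]).
\]
This vanishes exactly at the targets.

Each vertex $v$ has a \emph{background} $g_v$. It is $\|y\|_2^2$ for input predicates, $\|x\|_2^2$ for other predicates, $\|x\|_2^2-x_j^2$ for the line vertices of a rule that assigns to $x_j$, and $0$ for $o$ and $*$. For an edge $e=(u,v)$, take $\lambda_e$ from Proposition~\ref{prop:system} and set
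\begin{equation}\label{eq:gamma}
\Gamma_e=g_u-\lambda_eg_v+p_e .
\end{equation}

\begin{clm}
If $M$ is large enough, every $\Gamma_e$ is tame.
\end{clm}

\begin{proof}
The distance terms are tame. For the edges $(A,L^0)$ and $(*,Z)$, and for all edges of an affine rule, the remaining terms form a quadratic polynomial. Since $\lambda_e\le1$, every square in it has a non-negative coefficient.

For the first six edges of a table rule, $g_u-\lambda_eg_v+x_j^2$ is tame for the same reason. What is left is
\[
\Big[(\pi(x_k)+iT)^2-2x_j(\pi(x_k)+iT)+Mx_k^2\Big]+\Big[Mx_l^2-2Mx_kx_l\Big].
\]
The second bracket is tame. The first is affine in every coordinate except $x_k$, and for large $M$ it is convex in $x_k$ throughout $I^K$.
\end{proof}

\noindent\textbf{The functions.}
Let $\lambda=\min_e\lambda_e$ and $\theta=\lambda^3/8$. Since the program is acyclic, we can define the \emph{rank} $\rho$ of a fact as one plus the largest rank of a premise of an inference of it. A fact with no inferences has rank $1$. Ranks do not depend on the input. Let $\rho^*$ be the largest rank.

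We take $F_v=g_v+\nu_v$, with the following perturbations. For a predicate $A$, let $\nu_A(x)=0$ if $A(x)$ is true, and $\nu_A(x)=\theta^{\rho(A(x))}$ if it is false. Let $\nu_o=0$ and $\nu_*=\lambda\theta^{\rho^*}$. The perturbations of the line vertices of a rule vanish where $p_0>0$. Where $p_0=0$, put $\xi=(x_j-\alpha)/T$, $\mu_P=\nu_P(x')$, and $\mu_Q=\nu_Q(x')$, and define
\[
\nu_{L^-}=\lambda\mu_P\Big(1+\frac\xi2\Big),\qquad
\nu_{L^+}=\lambda\mu_Q\Big(1-\frac\xi2\Big),\qquad
\nu_{L^0}=\frac{\lambda^2}{4}\big(\mu_P(1-\xi)+\mu_Q(1+\xi)\big).
\]
On these lines $|\xi|\le6$. Hence all perturbations have absolute value at most $4\theta\le\frac12$.

Let $f$ be the function given by Proposition~\ref{prop:system} with $\Lambda=Kn^2$. Each value $F_v(x)$ depends on at most two facts, so part (a) holds.

\begin{proof}[Proof of Proposition~\ref{prop:program}(b)]
In each coordinate, either $g_v$ has slack $2$, which absorbs the perturbation, or both $g_v$ and $\nu_v$ are affine. So each $F_v$ is separately convex. By~\eqref{eq:gamma}, it remains to check that
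\[
\nu_u\le\lambda_e\nu_v+p_e
\]
for every edge $e=(u,v)$. This is automatic where $p_e\ge1$, so we consider only points with $p_e=0$.

For the first six edges of a rule, these are the points with $p_0=0$ and $\xi=i$. There the definitions give $\nu_u=\lambda\nu_v$ and $\nu_v\ge0$, which suffices.

For the edge $(A,L^0)$, they are the points $x$ where the rule applies. There $|\xi|\le\frac12$, so
\[
\lambda_e\nu_{L^0}(x)\ge\frac{\lambda^3}{8}(\mu_P+\mu_Q)=\theta(\mu_P+\mu_Q).
\]
If $A(x)$ is true, then $\nu_A(x)=0$ and we are done. If it is false, then one of the two premises is false and has smaller rank. So the right-hand side is at least $\theta^{\rho(A(x))}=\nu_A(x)$.

For the edge $(*,Z)$, they are the targets. There $Z$ is false, so $\lambda_e\nu_Z\ge\lambda\theta^{\rho^*}=\nu_*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:program}(c)]
Take $H_v$ and $B_0$ from Proposition~\ref{prop:system}(c). For small $\eps$, Lemma~\ref{lem:rigid} gives $H_o=0$ and $H_*=\nu_*>0$ on $J^K$.

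Let $B$ be the set of $a\in[m]$ such that $a+iT\in B_0$ for some $i\in\{-2,\dots,2\}$. Let $E$ be the set of $y\in[m]^D$ such that, for some input predicate $A$, the function $H_A(y,\cdot)$ differs from the constant $F_A(y,\cdot)$ at $10^{-3}n^3$ or more points. Then $|B|=O(\eps m)$ and $|E|=O(\eps m^D)$.

Say that a vertex $v$ is \emph{pinned} at $x$ if $H_v(x)\le g_v(x)$. Let $e=(u,v)$ be an edge, and let $x\in(J\setminus B_0)^K$ satisfy $p_e(x)=0$. By~\eqref{eq:gamma},
\[
H_u(x)-g_u(x)\le\lambda_e\big(H_v(x)-g_v(x)\big).
\]
So if $v$ is pinned at $x$, then $u$ is pinned at $x$.

We show by induction on the derivation that $A$ is pinned at $x$ whenever $A(x)$ is $(B,E)$-derivable. For a true input fact with $y\notin E$, Lemma~\ref{lem:rigid} gives $H_A(x)=F_A(x)=g_A(x)$.

Consider an inference of $A(x)$ from $P(x')$ and $Q(x')$, where $x$ and $x'$ are clean and $P,Q$ are pinned at $x'$. Parametrize the line through $x$ in direction $j$ by $\xi$. The points $\xi=-2,-1,0,1,2$ all lie in $(J\setminus B_0)^K$, by the definition of $B$ and because $m+2T\le n/4$. The backgrounds of the line vertices are constant on this line, so each of them is pinned on an interval of it.

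The vertex $L^-$ is pinned at $\xi=-2$ through $o$ and at $\xi=0$ through $P$. Hence it is pinned at $\xi=-1$. In the same way, $L^+$ is pinned at $\xi=1$. Therefore $L^0$ is pinned at $\xi=\pm1$, and so also at $x$, where $|\xi|\le\frac12$. The edge $(A,L^0)$ now pins $A$ at $x$, which completes the induction.

If $Z$ were $(B,E)$-derivable at a target, the edge $(*,Z)$ would pin $*$ there. This would contradict $H_*>0=g_*$.
\end{proof}

\subsection{A fault-tolerant decoder}\label{sec:decoder}

We use expander codes~\cite{SS96} with the peeling decoder for erasures~\cite{LMSS01}. The following standard fact is obtained by taking a random biregular graph; see~\cite{SS96} or~\cite[Chapter~8]{RU08}.

\begin{fact}
There are constants $\Delta$ and $\delta>0$ such that, for every large even $\ell$, there is a simple bipartite graph between $\ell$ \emph{bits} of degree $\Delta$ and $\ell/2$ \emph{checks} of degree $2\Delta$ in which every set $U$ of at most $2\delta\ell$ bits has at least $0.9\Delta|U|$ neighbours.
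\end{fact}

We decrease $\delta$ so that $\delta\le1/(4K)$. Let $\mathcal C\subseteq\F_2^{[\ell]}$ be the code in which the bits of each check sum to zero. Its dimension is at least $\ell/2$. So, after renumbering the bits, there is a linear map that extends every string on $[\ell/2]$ to a codeword. Applying this map along each axis extends every array $[\ell/2]^D\to\F_2$ to a \emph{tensor codeword}. By this we mean an array $w\colon[\ell]^D\to\F_2$ all of whose axis-parallel lines belong to $\mathcal C$.

For $S\subseteq[\ell]$, let $\Stop(S)$ be the set of bits $u$ such that every check of $u$ contains an element of $S\setminus\{u\}$. The map $\Stop$ is monotone.

\begin{clm}\label{clm:stop}
If $|S|\le\delta\ell$, then $|\Stop(S)|\le|S|/8$.
\end{clm}

\begin{proof}
Otherwise, choose $S'\subseteq\Stop(S)$ of size $\lfloor|S|/8\rfloor+1$ and put $U=S\cup S'$. The set $S'$ has at least $0.9\Delta|S'|$ neighbours, and each of them receives at least two edges from $U$. Counting the neighbours of $U$ gives $0.9\Delta|U|\le\Delta|U|-0.9\Delta|S'|$. Thus $9|S'|\le|U|\le|S|+|S'|$, a contradiction.
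\end{proof}

Faults will prevent the decoder from recovering every bit. The next claim says that, after $R=\lceil\log_2\ell\rceil$ rounds, the missing bits lie in a small set that does not depend on the initial erasures.

\begin{clm}\label{clm:runs}
Let $\Phi_1,\dots,\Phi_R\subseteq[\ell]$ have size at most $\delta\ell/4$. Call a sequence $S_0,\dots,S_R\subseteq[\ell]$ a \emph{run} if $|S_0|\le\delta\ell/2$ and $S_\tau\subseteq\Phi_\tau\cup\Stop(S_{\tau-1})$ for all $\tau\ge1$. Then the union of the sets $S_R$ over all runs has size at most $\delta\ell/2$.
\end{clm}

\begin{proof}
We show by induction on $\tau$ that, for any $2^\tau$ runs, the union of their sets $S_\tau$ has size at most $\delta\ell/2$. The case $\tau=0$ holds by definition. For $\tau\ge1$, split the runs into two halves. By induction, the union $S$ of all their sets $S_{\tau-1}$ has size at most $\delta\ell$. Each $S_\tau$ lies in $\Phi_\tau\cup\Stop(S)$, which has size at most $\delta\ell/4+\delta\ell/8$ by Claim~\ref{clm:stop}.

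The union of the sets $S_R$ over all runs is already attained by at most $\ell\le2^R$ runs, one for each of its elements. This proves the claim.
\end{proof}

\noindent\textbf{The program.}
The decoder has $D$ stages, and stage $i$ decodes all lines in direction $i$. During stage $i$, the \emph{clock} of a point $x$ is $r-y_i$. We need two subroutines. Each use of a subroutine has its own auxiliary predicates.

First, a conjunction of a constant number of predicates is formed by a chain of rules with the assignment $s\leftarrow t$. This assignment preserves $(y,r)$ and takes clean points to clean points.

Second, let $P$ be a predicate and $\pi\colon I\to[\ell]$ a table. We define a predicate $P^\pi$ by a chain of five rules $P^\pi\Leftarrow P_1$, $P_1\Leftarrow P_2$, \dots, $P_4\Leftarrow P$. Their assignments are, in this order,
\[
t\leftarrow r,\qquad r\leftarrow y_i,\qquad s\leftarrow\pi(y_i),\qquad r\leftarrow t+s-y_i-1,\qquad y_i\leftarrow s.
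\]
The third is a table rule that applies when $y_i=r$, and the others are affine rules. Starting from $(y_i,r,s,t)=(u,u+\tau,s,t)$, they lead to
\[
(y_i,r,s,t)=\big(\pi(u),\ \pi(u)+\tau-1,\ \pi(u),\ u+\tau\big).
\]
So the subroutine moves from bit $u$ to bit $\pi(u)$ and lowers the clock by one. The intermediate points use only coordinate values of the first and last points. If those two points are clean, so are all the others.

For $u\in[\ell]$ and $1\le c\le\Delta$, let $\pi_{c,1}(u),\dots,\pi_{c,2\Delta-1}(u)$ be the other bits in the $c$th check of $u$. Extend these tables to $I$ by zero. The decoder has predicates $X_i^\beta$ for $0\le i\le D$ and $W_i^\beta$ for $1\le i\le D$, where $\beta\in\F_2$. The input predicates are $X_0^0$ and $X_0^1$. For each $1\le i\le D$ and each $\beta$, the rules are as follows.
\begin{enumerate}
\item[(R1)] $W_i^\beta\Leftarrow X_{i-1}^\beta\quad[s\leftarrow t]$.
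\item[(R2)] $W_i^\beta\Leftarrow\bigwedge_{k=1}^{2\Delta-1}\big(W_i^{\beta_k}\big)^{\pi_{c,k}}$, for every $c$ and all $\beta_1,\dots,\beta_{2\Delta-1}\in\F_2$ with sum $\beta$.
\item[(R3)] $X_i^\beta\Leftarrow W_i^\beta\quad[r\leftarrow y_i+R]$.
\end{enumerate}
The numbers of predicates and rules depend only on $d$. The decoder is acyclic: passing to premises either moves down the list $X_D,W_D,X_{D-1},\dots,W_1,X_0$, or returns from $W_i$ to $W_i$ through (R2) with a smaller clock.

To run the decoder on a tensor codeword $w$, we give $X_0^\beta$ the set $w^{-1}(\beta)$.

\begin{lem}\label{lem:decoder}
Run the decoder on a tensor codeword $w$.
\begin{enumerate}
\item[(a)] If $y\in[\ell]^D$ and $X_D^\beta(y,r,s,t)$ is true, then $w(y)=\beta$.
\item[(b)] Suppose that $|B|\le\delta\ell/8$ and $|E|\le(\delta\ell/4)^D$. Then there is a set $B^*\subseteq[\ell]$ of size at most $\delta\ell/2$, depending only on $B$, such that $X_D^{w(y)}(y,r,s,t)$ is $(B,E)$-derivable at every clean point with $y\in([\ell]\setminus B^*)^D$.
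\end{enumerate}
\end{lem}

\begin{proof}
The statement in (a) holds for all the predicates $X_i^\beta$ and $W_i^\beta$, by induction on the derivation. Rules (R1) and (R3) preserve $y$, and (R2) applies a parity check of $\mathcal C$ to a line of $w$.

For (b), put
\[
\Phi_\tau=\{u\in[\ell]:u\in B\text{ or }u+\tau\in B\}\qquad(0\le\tau\le R).
\]
These sets have size at most $\delta\ell/4$. Let $B^*$ be the union in Claim~\ref{clm:runs}. Say that $y\in([\ell]\setminus B)^D$ is \emph{lost at stage $i$} if $X_i^{w(y)}$ is not $(B,E)$-derivable at some clean point $(y,r,s,t)$. A point lost at stage $0$ belongs to $E$.

Consider a line of $[\ell]^D$ in direction $i$ whose other coordinates are outside $B$, and let $y(u)$ be its point with $y_i=u$. Suppose that at most $\delta\ell/4$ of its points are lost at stage $i-1$. Let $S_\tau$ consist of $\Phi_\tau$ and of all $u\in[\ell]$ for which $W_i^{w(y(u))}$ is not $(B,E)$-derivable at some clean point $(y(u),u+\tau,s,t)$. Note that $u+\tau<m$.

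By (R1), $|S_0|\le\delta\ell/2$. Now let $\tau\ge1$ and $u\notin\Phi_\tau\cup\Stop(S_{\tau-1})$. Then $u$ has a check whose other bits $u'$ all lie outside $S_{\tau-1}$. In particular, neither $u'$ nor $u'+\tau-1$ is in $B$. So (R2), applied to this check and the values of $w$, passes only through clean points and ends at $(B,E)$-derivable facts. Hence $u\notin S_\tau$.

Thus $S_0,\dots,S_R$ is a run, and $S_R\subseteq B^*$. If $u\notin S_R$, then $u+R\notin B$, and (R3) shows that $y(u)$ is not lost at stage $i$. We have proved the following: if $y$ is lost at stage $i$ and $y_i\notin B^*$, then more than $\delta\ell/4$ points of its line in direction $i$ are lost at stage $i-1$.

By induction on $i\ge1$, if $y$ is lost at stage $i$ and $y_1,\dots,y_i\notin B^*$, then more than $(\delta\ell/4)^i$ points of $E$ agree with $y$ in the last $D-i$ coordinates. For $i=D$ this contradicts the bound on $|E|$.
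\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

In the set disjointness problem, Alice and Bob hold subsets of a universe $\mathcal U$ and must decide whether they intersect. Every public-coin protocol with error at most $1/3$ exchanges $\Omega(|\mathcal U|)$ bits~\cite{KS92,Raz92}. We take
\[
\mathcal U=[\ell/4]^{D-1},\qquad\text{so that}\qquad|\mathcal U|=\Omega(n^{d-9}).
\]

For $a\in\mathcal U$ and $j\in[\ell/4]$, put
\[
y(a,j)=(a_1+j,\dots,a_{D-1}+j,\ j)\in[\ell/2]^D.
\]
These points are distinct. Alice forms the array on $[\ell/2]^D$ that equals $1$ exactly at the points $y(a,j)$ with $a$ in her set, and extends it to a tensor codeword $w$. Bob forms $\tilde w$ from his set in the same way.

The program consists of two disjoint copies of the decoder and the rule
\[
Z\Leftarrow X_D^1\wedge\tilde X_D^1\quad[s\leftarrow t].
\]
The first copy is run on $w$, and the second copy, marked with tildes, on $\tilde w$. Let $f$ be the function given by Proposition~\ref{prop:program}.

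\begin{clm}\label{clm:yes}
If the sets are disjoint, then $f$ is separately convex.
\end{clm}

\begin{proof}
No $y\in[\ell/2]^D$ has $w(y)=\tilde w(y)=1$. By Lemma~\ref{lem:decoder}(a), $Z$ is false at every target, so Proposition~\ref{prop:program}(b) applies.
\end{proof}

\begin{clm}\label{clm:no}
There is $\eps_d>0$ such that, if the sets intersect, then $f$ is $\eps_d$-far from separately convex.
\end{clm}

\begin{proof}
Let $C$ be the constant in Proposition~\ref{prop:program}. Since $\ell\ge m/(2K)$, we can choose $\eps_d\le1/C$, depending only on $d$, such that $C\eps_dm\le\delta\ell/8$ and $C\eps_dm^D\le(\delta\ell/4)^D$. Suppose that $f$ is not $\eps_d$-far. Take $B$ and $E$ from Proposition~\ref{prop:program}(c), and $B^*$ from Lemma~\ref{lem:decoder}(b).

Let $a$ be a common element of the two sets. For $j\in[\ell/4]$, let $x(j)$ be the target with $y=y(a,j)$ and $r=s=j$. Its last coordinate is at most $(D+2)\ell/2<m$, so it lies in the core. Each of its $K$ coordinates is an injective function of $j$. Hence the number of $j$ for which $x(j)$ has a coordinate in $B\cup B^*$ is at most
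\[
K\big(|B|+|B^*|\big)\le\tfrac58K\delta\ell<\ell/4 .
\]
Choose any other $j$. Then $x(j)$ is clean, and $w$ and $\tilde w$ both equal $1$ at $y(a,j)$. By Lemma~\ref{lem:decoder}(b), both premises of $Z(x(j))$ are $(B,E)$-derivable. So $Z(x(j))$ is $(B,E)$-derivable as well, contradicting Proposition~\ref{prop:program}(c).
\end{proof}

Now take any $\eps_d$-tester that makes $q$ queries. Alice and Bob simulate it on $f$ using public randomness. Alice knows the truth value of every fact in the first decoder, and Bob knows those in the second. A fact about $Z$ is determined by one bit from each player. By Proposition~\ref{prop:program}(a), they can answer any query by exchanging at most four bits.

By Claims~\ref{clm:yes} and~\ref{clm:no}, the simulation solves set disjointness with error at most $1/3$. Therefore $4q=\Omega(|\mathcal U|)=\Omega(n^{d-9})$, which proves Theorem~\ref{thm:main}. \qed

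\end{document}
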